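\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}

\title{Large deviations at the Bragg peak\\ of the circular $\beta$-ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the free energy of the one-dimensional log-gas in a weak commensurate periodic potential, for every $\beta>4$. As the amplitude $h$ tends to zero it is equivalent to $K_\beta h^{\beta/(\beta-2)}$, with an explicit constant. This follows from a coupling in which the trace of the $N$-th power of a circular $\beta$-ensemble matrix differs from a multiple of an imaginary multiplicative chaos by a sub-Gaussian error of size $\sqrt N$. The coupling also gives the limit law of this trace and a large deviation principle with rate function proportional to $|x|^{\beta/2}$. The main tool is a concentration inequality derived from Szeg\H o's sum rule.
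\end{abstract}

\section{Introduction}

This paper is about the response of a log-gas to a potential that oscillates on the scale of the interparticle distance. Let $e^{i\theta_1},\dots,e^{i\theta_N}$ form a circular $\beta$-ensemble. The free energy in a cosine potential with amplitude $h$ and $\ell$ periods is
\begin{equation}\label{FN}
F_N(h,\ell)=\frac1N\log\E\exp\Big(\beta h\sum_{j=1}^N\cos\ell\theta_j\Big).
\end{equation}
Let us first recall the unitary case $\beta=2$. For fixed $\ell$ the sum in \eqref{FN} is asymptotically Gaussian \cite{DS}, and this remains true for all $\beta$ \cite{JM}. At the commensurate frequency $\ell=N$, the points $e^{iN\theta_j}$ are distributed as independent uniform points \cite{Rains}. Hence $F_N(h,N)\sim h^2$ for small $h$, and the large deviations are given by Cram\'er's theorem.

A different behaviour is predicted for $\beta>4$, where the structure factor has a divergent peak at this frequency (see \cite{Lel} for a discussion of the phase diagram). In Haldane's harmonic fluid theory \cite{Hal}, the sum of $e^{iN\theta_j}$ over $\xi$ consecutive particles has size $\xi^{1-2/\beta}$. The potential should then be felt at the length $\xi=h^{-\beta/(\beta-2)}$, and the scaling argument of Cross and Fisher \cite{CF} gives a free energy of order $1/\xi$. More precisely, one expects the gas to be described by the boundary sine-Gordon model, that is, by a two-component log-gas; see \cite{F89,NS} for this circle of ideas. The thermodynamics of that model has been computed in the physics literature \cite{FLS1,FLZZ,Sam}.

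Rigorous results at this scale concern correlation functions of fixed order; see \cite[Chapter 13]{Fbook} for even $\beta$ and \cite{QV} for general $\beta$. They do not give access to \eqref{FN}, since already the second derivative of $F_N(\cdot,N)$ at $0$ diverges with $N$. To our knowledge the predicted exponent has not been established for any $\beta>4$.

We prove the prediction for all $\beta>4$ and find the constant. If $N\to\infty$ and then $h\to0$,
\begin{equation}\label{K}
F_N(h,N)\sim K_\beta\,h^{\beta/(\beta-2)},\qquad
K_\beta=\frac1{\sqrt\pi}\,\Gamma\Big(\frac1{\beta-2}\Big)\Gamma\Big(\frac{\beta-4}{2\beta-4}\Big).
\end{equation}
We also obtain the scaling function for $\ell/N$ close to $1$, as well as the limit law and the large deviations of the $N$-th trace.

The proof codes the spectral measure of the ensemble by its Schur parameters, which are independent \cite{KN}. Read in reverse order as in \cite{KS}, they produce a martingale. Chhaibi and Najnudel \cite{CN} built a Gaussian field and its real multiplicative chaos from these parameters; the limit of our martingale is an imaginary chaos of the same field. The difficulty is to control the error at exponential speed $N$. A sum rule turns the product density of such coefficients into an entropy of the spectral measure, a fact used by Gamboa and Rouault \cite{GR0,GR} to identify rate functions. We use it at finite $N$. For $\beta\ge4$ it makes each block of parameters uniformly log-concave in suitable coordinates, and concentration follows by Maurey's argument \cite{Mau,BL}.

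Section \ref{S2} fixes notation and defines the models. Section \ref{S3} describes the Schur representation. The coupling, which is our main result, is proved in Section \ref{S4}. The free energy and the large deviations are deduced from it in Sections \ref{S5} and \ref{S6}. The Coulomb integrals that we need are collected in Section \ref{S7}.

\section{Notation and models}\label{S2}

\subsection{Conventions}

Throughout,
\[
\beta>4,\qquad g=2/\beta\in(0,1/2),
\]
and $c,C$ are positive constants depending only on $\beta$. Let $\D$ be the unit disc, $\T$ its boundary and $\sigma$ the uniform probability on $\T$. Norms $\|\cdot\|_p$ refer to $\sigma$. We write $\hat u(k)=\int u\bar z^k\,d\sigma$ for a function and $\hat\mu(k)=\int\bar z^k\,d\mu$ for a measure. The conjugate function $\tilde u$ satisfies $\|\tilde u\|_2\le\|u\|_2$ and Kolmogorov's inequality $\sigma(|\tilde u|>t)\le C\|u\|_1/t$.

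A complex random variable $Y$ is \emph{$v$-sub-Gaussian} if $\E e^{\re(\lambda Y)}\le e^{v|\lambda|^2}$ for all $\lambda\in\mathbb C$. By H\"older's inequality, a sum of three $v$-sub-Gaussian variables is $9v$-sub-Gaussian, whatever their joint law.

\subsection{Circular $\beta$-ensemble}

The points $z_j=e^{i\theta_j}$, $1\le j\le N$, have a density proportional to $\prod_{j<k}|z_j-z_k|^\beta$. We put
\[
p_\ell=\sum_{j=1}^N\bar z_j^{\,\ell}.
\]
By conjugation symmetry, these variables have the same joint law as the traces $\sum_jz_j^\ell$. For fixed $k$, the vector $(p_j/\sqrt{gj})_{j\le k}$ converges in law to a vector of independent standard complex Gaussians \cite{JM}.

The spectral measure is $\mu_N=\sum_j\pi_j\delta_{z_j}$, where $(\pi_j)$ is independent of $(z_j)$ and has the Dirichlet law with all parameters equal to $\beta/2$.

\begin{lemma}\label{dir}
For every $\ell$, the variable $\hat\mu_N(\ell)-p_\ell/N$ is $(\beta N)^{-1}$-sub-Gaussian.
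\end{lemma}

\begin{proof}
Conditioning on the points, we have to bound $\E\exp\big(t\sum_ja_j(\pi_j-1/N)\big)$ for $a\in[-1,1]^N$. By convexity we may take $a\in\{\pm1\}^N$. The sum is then $0$, or twice a centred beta variable whose parameters add up to $\beta N/2$. A centred beta variable with parameters $u,u'$ has Laplace transform at most $\exp\big(t^2/(8(u+u'+1))\big)$ \cite{MA}.
\end{proof}

\subsection{Imaginary chaos}\label{chaos}

Let $(\xi_j)$ be independent standard complex Gaussians, and let $\eta$ be uniform on $\T$ and independent of them. For $z\in\D$ put
\[
G(z)=\sqrt g\sum_{j\ge1}\frac{\xi_j}{\sqrt j}z^j,\qquad X(z)=-2\operatorname{Im}G(z).
\]
Then $\E X(z)X(z')=-2g\log|1-z\bar z'|$ and $\E e^{iX(z)}=(1-|z|^2)^g$. For $s\in\mathbb Z$ and $r<1$ define
\[
\M_r(s)=\eta\,(1-r^2)^{-g}\int e^{iX(rz)}\,\bar z^s\,d\sigma(z).
\]
We have $\E\M_r(s)\overline{\M_{r'}(s)}=\int|1-rr'z|^{-2g}\bar z^s\,d\sigma$, which converges as $r,r'\to1$ because $2g<1$. So $\M_r(s)$ has a limit $\M(s)$ in $L^2$. Up to the phase $\eta$, the $\M(s)$ are the Fourier coefficients of an imaginary multiplicative chaos \cite{JSW}.

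\section{Schur representations}\label{S3}

\subsection{Schur map}

The classical facts in this subsection can be found in \cite[Chapters 1--3]{Simon}. Let $\mathcal S$ be the set of holomorphic maps $\D\to\D$ vanishing at $0$. For $\alpha\in\D$ and $\gamma\in\D^m$ define
\[
T_\alpha b(z)=z\,\frac{\alpha+b(z)}{1+\bar\alpha b(z)},\qquad
T_\gamma=T_{\gamma_1}\circ\dots\circ T_{\gamma_m},\qquad
\rho_j=\prod_{i\le j}(1-|\gamma_i|^2).
\]
If $u\in\mathcal S$ is not a finite Blaschke product, there is a unique sequence $(\gamma_j)$ in $\D$, its Schur parameters, such that $u\in T_{(\gamma_1,\dots,\gamma_m)}\mathcal S$ for every $m$. Moreover $\hat u(j)-\rho_{j-1}\gamma_j$ is a polynomial in the $\gamma_i,\bar\gamma_i$ with $i<j$. Szeg\H o's sum rule, in the form given by Boyd \cite{Boyd}, reads
\begin{equation}\label{szego}
S(u):=-\int\log(1-|u|^2)\,d\sigma=-\sum_{j\ge1}\log(1-|\gamma_j|^2).
\end{equation}
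For a finite Blaschke product, $S(u)=\infty$. The functional $S$ is convex.

It follows that $\gamma\mapsto\mathbf c=(\hat u(1),\dots,\hat u(m))$ is a diffeomorphism of $\D^m$ onto an open set $\mathcal K_m$, with real Jacobian $\prod_{j<m}\rho_j^2$. This set consists of the initial coefficients of the functions with $S(u)<\infty$, so it is convex. By \eqref{szego}, for $j\le m$,
\begin{equation}\label{min}
-\log\rho_j=\min\{S(u):\ u\in\mathcal S,\ \hat u(i)=\mathbf c_i\text{ for }i\le j\}.
\end{equation}
Thus $-\log\rho_j$ is a convex function of $\mathbf c$. For $j=m$ the minimum is attained at $T_\gamma0$.

To $\gamma\in\D^m$ we attach three functions on $\T$:
\[
f=T_\gamma0,\qquad a=1-|f|^2,\qquad \omega=z^m\exp\big(i\,\widetilde{\log a}\big).
\]
They determine $T_\gamma$ on the circle:
\begin{equation}\label{mob}
T_\gamma b=\frac{f+\omega b}{1+\bar f\omega b}\qquad\text{on }\T .
\end{equation}
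Indeed, for fixed $z\in\T$, the map $b(z)\mapsto T_\gamma b(z)$ is an automorphism of $\D$ sending $0$ to $f(z)$. It therefore has the form \eqref{mob} for some unimodular $\omega$, and its derivative at $0$ is $\omega a$. By the chain rule this derivative is $z^m\rho_m/A^2$, where $A=\prod_j\big(1+\bar\gamma_jT_{(\gamma_{j+1},\dots,\gamma_m)}0\big)$. The function $\log(\rho_m/A^2)$ is holomorphic near $\overline\D$ and real at $0$. Its real part on $\T$ is $\log a$, which gives the stated value of $\omega$.

\subsection{Schur representation of the circular $\beta$-ensemble}

Let $\eta,\alpha_1,\alpha_2,\dots$ be independent, with $\eta$ uniform on $\T$ and $\alpha_k$ having a density proportional to $(1-|\alpha|^2)^{\beta k/2-1}$ on $\D$. Set
\[
B_1(z)=\eta z,\qquad B_{k+1}=T_{\alpha_k}B_k,\qquad \A_k=\sigma(\eta,\alpha_1,\dots,\alpha_{k-1}).
\]
Each $B_k$ is a Blaschke product of degree $k$. By Geronimus' theorem, the probability measure $\mu_N$ defined by
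\begin{equation}\label{cara}
\frac{1+B_N(z)}{1-B_N(z)}=1+2\sum_{\ell\ge1}\hat\mu_N(\ell)z^\ell
\end{equation}
has Verblunsky coefficients $\alpha_{N-1},\dots,\alpha_1,\eta$. Its atoms are the solutions of $B_N=1$.

\begin{theorem}[Killip--Nenciu \cite{KN}]
The measure $\mu_N$ in \eqref{cara} has the law of the spectral measure of the circular $\beta$-ensemble.
\end{theorem}

From now on all the ensembles are realised on this probability space. Let
\[
\Phi_k=\prod_{j<k}(1+\bar\alpha_jB_j).
\]
This function has no zero in $\overline\D$, and
\begin{equation}\label{lin}
\Phi_{k+1}=\Phi_k+\bar\alpha_k\,\Phi_kB_k,\qquad
\Phi_{k+1}B_{k+1}=z\,(\alpha_k\Phi_k+\Phi_kB_k).
\end{equation}
By induction, $\Phi_k$ is a polynomial of degree less than $k$ with $\Phi_k(0)=1$, and $\Phi_kB_k$ is a polynomial of degree $k$. This gives the first identity below. The second follows by induction from $|B_k|=1$ on $\T$:
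\begin{equation}\label{phi}
\Phi_N(1-B_N)=\prod_{j=1}^N(1-z\bar z_j),\qquad\qquad
B_k=\eta z^k\,\overline{\Phi_k}/\Phi_k\quad\text{on }\T .
\end{equation}

\section{The Bragg peak of the circular $\beta$-ensemble}\label{S4}

\subsection{Introduction}

For $j\ge1$, the function $b\mapsto\E\big(\frac{\alpha_k+b}{1+\bar\alpha_kb}\big)^j$ is holomorphic in $\D$. By rotation invariance it is multiplied by $\zeta^j$ when $b$ is multiplied by $\zeta\in\T$, so it is a multiple of $b^j$. Therefore there are numbers $c_{j,k}$ such that
\begin{equation}\label{eig}
\E[B_{k+1}^j\mid\A_k]=c_{j,k}\,z^jB_k^j,\qquad c_{1,k}=\E(1-|\alpha_k|^2)=\frac k{k+g}.
\end{equation}
Put
\[
\kappa_k=\prod_{j<k}\frac j{j+g}=\frac{\Gamma(k)\Gamma(1+g)}{\Gamma(k+g)}\sim\Gamma(1+g)\,k^{-g},
\qquad M_k(s)=\frac{\hat B_k(k+s)}{\kappa_k}.
\]
By \eqref{eig}, $(M_k(s))_{k\ge1}$ is a martingale for every $s\in\mathbb Z$, and $M_1(0)=\eta$.

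\subsection{Main result}

\begin{theorem}\label{main}
The probability space of Section \ref{S3} carries a family $(\M(s))_{s\in\mathbb Z}$, with the law defined in Section \ref{chaos}, such that for all $N\ge24$ and $|s|\le N/3$ the variable
\[
p_{N+s}-N\kappa_N\,\M(s)
\]
is $CN$-sub-Gaussian. In particular $(N^{g-1}p_{N+s})_{s\in\mathbb Z}$ converges to $(\Gamma(1+g)\M(s))_{s\in\mathbb Z}$ in the sense of finite-dimensional distributions.
\end{theorem}

This is a consequence of two theorems. The first controls the effect of one block of Schur parameters, and the second identifies the limit of the martingale.

\begin{theorem}\label{conc}
Let $n\ge8$ and $2n\le n'\le4n$. Let $Y$ be either $\hat B_{n'}(\ell)$ with $\ell\in\mathbb Z$, or $\hat\mu_{n'}(\ell)$ with $1\le\ell\le2n'$. Conditionally on $\A_n$, the variable $Y-\E[Y\mid\A_n]$ is $C/n$-sub-Gaussian.
\end{theorem}

\begin{theorem}\label{ident}
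Almost surely, $\log\Phi_k$ converges locally uniformly in $\D$ to a function $G$, and $(G,\eta)$ has the law described in Section \ref{chaos}. The associated chaos satisfies $\E[\M(s)\mid\A_k]=M_k(s)$ for all $k$ and $s$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell=N+s$ and $n=\lfloor N/3\rfloor$. By \eqref{cara}, $\hat\mu_N(\ell)=\sum_{j=1}^{\ell}\widehat{B_N^j}(\ell)$. By \eqref{eig}, the conditional expectation of the $j$-th term given $\A_n$ is a multiple of $\widehat{B_n^j}(\ell-j(N-n))$. For $j\ge2$ this index is at most $s+2n-N\le0$, so the term vanishes. Hence $\E[\hat\mu_N(\ell)\mid\A_n]=\kappa_NM_n(s)$. Now write
\[
\frac{p_\ell}N-\kappa_N\M(s)=\Big(\frac{p_\ell}N-\hat\mu_N(\ell)\Big)+\big(\hat\mu_N(\ell)-\kappa_NM_n(s)\big)+\kappa_N\big(M_n(s)-\M(s)\big).
\]
The first two terms are $C/N$-sub-Gaussian, by Lemma \ref{dir} and Theorem \ref{conc}.

By Theorem \ref{ident} and martingale convergence, $\M(s)-M_n(s)$ is the sum of the increments $M_{2k}(s)-M_k(s)$ over $k=n,2n,4n,\dots$ By Theorem \ref{conc}, each increment is $Ck^{2g-1}$-sub-Gaussian given $\A_k$. Since $2g<1$, successive conditioning and Fatou's lemma show that the sum is $Cn^{2g-1}$-sub-Gaussian. As $\kappa_N^2\le CN^{-2g}$, the third term is also $C/N$-sub-Gaussian.

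The last assertion follows from $N\kappa_N\sim\Gamma(1+g)N^{1-g}$ and $1-g>1/2$.
\end{proof}

The proof of Theorem \ref{conc} rests on three lemmas. Put $m=n'-n$ and $\gamma_j=\alpha_{n'-j}$ for $1\le j\le m$. Then $B_{n'}=T_\gamma B_n$, and $\gamma$ is independent of $\A_n$. For $\gamma,\gamma'\in\D^m$, with attached functions $f,a,\omega$ and $f',a',\omega'$, define
\[
D(\gamma,\gamma')=S(f)+S(f')-2S\Big(\frac{f+f'}2\Big).
\]

\begin{lemma}\label{PL}
For every Borel set $\mathcal G\subset\D^m$,
\[
\E\exp\Big(n\inf_{\gamma'\in\mathcal G}D(\gamma,\gamma')\Big)\le\frac1{\PP(\gamma\in\mathcal G)}.
\]
\end{lemma}

\begin{proof}
The density of $\gamma$ is proportional to
\[
\prod_{j\le m}(1-|\gamma_j|^2)^{\beta(n+m-j)/2-1}=\rho_m^{\beta n/2-1}\prod_{j<m}\rho_j^{\beta/2}.
\]
Dividing by the Jacobian, we find that $\mathbf c$ has density $e^{-V}$ on $\mathcal K_m$, where
\[
V=-\Big(\frac{\beta n}2-1\Big)\log\rho_m-\Big(\frac\beta2-2\Big)\sum_{j<m}\log\rho_j+\text{const}.
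\]
The second term is convex by \eqref{min}, because $\beta\ge4$. For the first term, use $(f+f')/2$ as a competitor in \eqref{min} at the point $(\mathbf c+\mathbf c')/2$, and note that $\beta n/2-1\ge n$. We obtain
\[
V(\mathbf c)+V(\mathbf c')-2V\Big(\frac{\mathbf c+\mathbf c'}2\Big)\ge nD(\gamma,\gamma').
\]
The lemma is now the Pr\'ekopa--Leindler inequality, with weights $1/2$, for the functions $e^{n\inf_{\mathcal G}D-V}$, $\mathbf 1_{\mathcal G}e^{-V}$ and $e^{-V}$ on the convex set $\mathcal K_m$.
\end{proof}

\begin{lemma}\label{stab}
For every finite Blaschke product $b$ and all $\gamma,\gamma'\in\D^m$,
\[
\|T_\gamma b-T_{\gamma'}b\|_{4/3}\le C\,\|1/a\|_4\,D(\gamma,\gamma')^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $y=\log(a/a')$. Since $1-|\frac{f+f'}2|^2=\frac{a+a'}2+\frac{|f-f'|^2}4$ and $a+a'\le2$,
\begin{align*}
D&=\int\Big[2\log\cosh\frac y2+2\log\Big(1+\frac{|f-f'|^2}{2(a+a')}\Big)\Big]d\sigma\\
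&\ge c\int\big[\min(|y|,y^2)+|f-f'|^2\big]\,d\sigma .
\end{align*}
Write $y=y_1+y_2$ with $y_1=y\mathbf 1_{|y|\le1}$, so that $\|y_1\|_2^2+\|y_2\|_1\le CD$. We have $|\omega-\omega'|=|e^{i\tilde y}-1|\le|\tilde y_1|+\min(2,|\tilde y_2|)$. Kolmogorov's inequality gives
\[
\int\min(2,|\tilde y_2|)^2\,d\sigma=\int_0^22t\,\sigma(|\tilde y_2|>t)\,dt\le C\|y_2\|_1 .
\]
Thus $\|f-f'\|_2+\|\omega-\omega'\|_2\le CD^{1/2}$.

For nonzero complex numbers $x,x'$,
\begin{equation}\label{phase}
\Big|\frac{\bar x}x-\frac{\bar x'}{x'}\Big|=\frac{2\,|\operatorname{Im}((\bar x-\bar x')x')|}{|xx'|}\le\frac{2|x-x'|}{|x|}.
\end{equation}
Since $|b|=1$ on $\T$, formula \eqref{mob} reads $T_\gamma b=\omega b\,\bar x/x$ with $x=1+\bar f\omega b$, and $|x|\ge1-|f|\ge a/2$. Hence
\[
|T_\gamma b-T_{\gamma'}b|\le\frac5a\big(|f-f'|+|\omega-\omega'|\big),
\]
and H\"older's inequality concludes.
\end{proof}

\begin{lemma}\label{mom}
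Let $r=1-1/n'$. For every $z\in\T$ and every deterministic $b\in\mathcal S$,
\[
\E\,a(z)^{-8}\le C,\qquad \E\,|1-T_\gamma b(rz)|^{-8}\le C .
\]
\end{lemma}

\begin{proof}
Let $b_n=b$ and $b_{k+1}=T_{\alpha_k}b_k$, evaluated at a fixed point $\zeta\in\overline\D$. Then
\begin{equation}\label{rec}
1-|b_{k+1}|^2=1-|\zeta|^2+|\zeta|^2d_k\,(1-|b_k|^2),\qquad d_k=\frac{1-|\alpha_k|^2}{|1+\bar\alpha_kb_k|^2}.
\end{equation}
The average of $|1+\bar\alpha_kb_k|^{16}$ over the phase of $\alpha_k$ is at most $1+C|\alpha_k|^2$. Also $\E(1-|\alpha_k|^2)^{-q}=\beta k/(\beta k-2q)$ for $q<\beta k/2$. Therefore, for $k\ge8$, the conditional expectation of $d_k^{-8}$ given the earlier parameters is at most $1+C/k$. As $n'\le4n$, we get $\E\prod_{j=k}^{n'-1}d_j^{-8}\le C$ for $n\le k\le n'$.

For $b=0$ and $\zeta=z$, relation \eqref{rec} gives $a(z)=\prod_{j=n}^{n'-1}d_j$. This proves the first bound. For $\zeta=rz$, it gives, because $m\ge n'/2$,
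\[
2|1-b_{n'}|\ge1-|b_{n'}|^2\ge(1-r^2)\sum_{k=n+1}^{n'}r^{2(n'-k)}\prod_{j=k}^{n'-1}d_j\ge\frac cm\sum_{k=n+1}^{n'}\prod_{j=k}^{n'-1}d_j .
\]
The second bound follows from the convexity of $t\mapsto t^{-8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
Condition on $\A_n$ and regard $B=T_\gamma B_n$ and $Y$ as functions of $\gamma$. Let $\mathcal G$ be the set of $\gamma$ such that
\[
\|1/a\|_4+\big\|(1-B(r\,\cdot))^{-1}\big\|_8\le C_0 .
\]
By Lemma \ref{mom}, we can choose $C_0$, depending only on $\beta$, so that $\mathcal G$ has probability at least $3/4$. We claim that
\begin{equation}\label{lip}
|Y(\gamma)-Y(\gamma')|\le CD(\gamma,\gamma')^{1/2}\qquad(\gamma\in\mathcal G,\ \gamma'\in\D^m).
\end{equation}
For $Y=\hat B(\ell)$ this follows from Lemma \ref{stab}.

For $Y=\hat\mu_{n'}(\ell)$, put $W(z)=\re\frac{1+B(rz)}{1-B(rz)}$, and define $B'$, $W'$ from $\gamma'$ in the same way. By \eqref{cara}, $W$ and $W'$ are probability densities on $\T$ and $Y(\gamma)=r^{-\ell}\hat W(\ell)$, with $r^{-\ell}\le C$. With $B$ and $B'$ evaluated at $rz$,
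\[
(W-W')_+\le\frac{4|B-B'|}{|1-B|^2}.
\]
Indeed, if $|B-B'|\le|1-B|/2$ we use $|W-W'|\le2|B-B'|/(|1-B||1-B'|)$, and otherwise we use $W-W'\le W\le2/|1-B|$. Consequently
\[
\|W-W'\|_1=2\|(W-W')_+\|_1\le8C_0^2\,\|(B-B')(r\,\cdot)\|_{4/3}\le8C_0^2\,\|B-B'\|_{4/3},
\]
and Lemma \ref{stab} again gives \eqref{lip}.

Fix $\zeta\in\T$ and let $t$ be a median of $\re(\zeta Y)$. The set $\mathcal G\cap\{\re(\zeta Y)\le t\}$ has probability at least $1/4$. By \eqref{lip}, a point where $\re(\zeta Y)\ge t+x$ has $D\ge cx^2$ against every point of that set. Lemma \ref{PL} gives $\PP(\re(\zeta Y)\ge t+x)\le4e^{-cnx^2}$, and the lower tail is bounded in the same way. Gaussian tails about a median imply the stated bound on the Laplace transform about the mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
The first assertion appears in \cite{CN}; we include the short argument. For $|z|\le r<1$ we have $|B_k(z)|\le r$ and $|B_{k+1}(z)|\le r(|\alpha_k|+|B_k(z)|)$. Hence $\E\sup_{|z|\le r}|B_k|^2=O_r(1/k)$. The terms of
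\[
\log\Phi_k(r\,\cdot)=\sum_{j<k}\log\big(1+\bar\alpha_jB_j(r\,\cdot)\big)
\]
are martingale differences in the Hardy space $H^2$, with second moments $O_r(j^{-2})$. This gives the almost sure convergence to some $G$. By \eqref{phi}, the $j$-th Taylor coefficient of $G$ is the limit in probability of $-p_j/j$ as $N\to\infty$, so $G$ has the required Gaussian law. Finally, the $\Phi_k$ depend only on $(\bar\eta\alpha_j)_j$, and this sequence is independent of $\eta$.

For the second assertion, fix $k$, $r<1$ and $z\in\T$. For a number $b\in\overline\D$ and $K>k$, let
\[
b_k=b,\qquad b_{j+1}=rz\,\frac{\alpha_j+b_j}{1+\bar\alpha_jb_j},\qquad
\Pi_K(b)=\prod_{j=k}^{K-1}(1+\bar\alpha_jb_j),\qquad
H_K(b)=\E\,\frac{\overline{\Pi_K(b)}}{\Pi_K(b)}.
\]
As in \eqref{lin}, $\Pi_K$ is an affine function of $b$. It does not vanish on $\overline\D$, so $\Pi_K(b)=\Pi_K(0)(1+e_Kb)$ with $|e_K|<1$.

Multiplying $b$ and all the $\alpha_j$ by the same unimodular number leaves $\Pi_K(b)$ unchanged. Thus the law of $e_K$ is rotation invariant, and $H_K(b)=H_K(|b|)$. Replacing $\alpha_j$ by $z^{j-k}\alpha_j$ shows that $H_K$ does not depend on $z$. By \eqref{phase},
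\[
|H_K(b)-H_K(1)|\le2\,\E\min\Big(1,\frac{1-|b|}{|1+e_K|}\Big)\le C(1-|b|)^{1/2},
\]
because $\int|1+t\zeta|^{-1/2}d\sigma(\zeta)$ is bounded for $0\le t\le1$.

Since $e^{iX}=\lim_K\overline{\Phi_K}/\Phi_K$, bounded convergence gives
\[
\E[e^{iX(rz)}\mid\A_k]=\frac{\overline{\Phi_k(rz)}}{\Phi_k(rz)}\,\lim_{K\to\infty}H_K(B_k(rz)).
\]
Let $H(r)$ be a limit point of the deterministic sequence $H_K(1)$. By Jensen's formula,
\[
\int(1-|B_k(rz)|)\,d\sigma\le-\int\log|B_k(rz)|\,d\sigma\le k\log(1/r).
\]
Combining the last three displays, we get, with a deterministic error bound,
\begin{equation}\label{cond}
\E[\M_r(s)\mid\A_k]=\frac{H(r)}{(1-r^2)^g}\;\eta\int\frac{\overline{\Phi_k(rz)}}{\Phi_k(rz)}\,\bar z^s\,d\sigma+O_k\big((1-r)^{1/2-g}\big).
\end{equation}
As $r\to1$ the error vanishes, and by \eqref{phi} the factor $\eta\int(\cdots)\,d\sigma$ converges boundedly to $\hat B_k(k+s)$.

Take $s=0$, multiply \eqref{cond} by $\bar\eta$ and take expectations. The left side is $1$, while $\E[\bar\eta\hat B_k(k)]=\kappa_k$ by the martingale property. Hence $H(r)(1-r^2)^{-g}\to1/\kappa_k$. Letting $r\to1$ in \eqref{cond} now gives $\E[\M(s)\mid\A_k]=M_k(s)$.
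\end{proof}

\subsection{Limits of the method}

The assumption on $\beta$ is used for two separate purposes. Lemma \ref{PL} needs $\beta\ge4$. The existence of $\M(s)$ in $L^2$, its identification and the summability of $k^{2g-1}$ over dyadic $k$ need $\beta>4$. The value $4$ is also the natural threshold for \eqref{K}: there the exponent $\beta/(\beta-2)$ reaches $2$ and $K_\beta$ diverges. We make no claim for $\beta\le4$.

\section{Free energy in a periodic potential}\label{S5}

For $w>0$ let $\Psi(w)>0$ be the solution of
\begin{equation}\label{Psi}
e^{-\Psi}+we^{-g\Psi}=1,\qquad\text{that is,}\qquad w=e^{g\Psi}(1-e^{-\Psi}).
\end{equation}
The function $\Psi$ is increasing, and $\Psi(w)\sim w$ as $w\to0$. Moreover
\begin{equation}\label{Psib}
\Psi(w)\le g^{-1}\log(1+w),\qquad \Psi(tw)\le t^{1/g}\,\Psi(w)\quad(t\ge1).
\end{equation}
The first bound comes from $e^{-\Psi}\le e^{-g\Psi}$. The second comes from
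\[
\frac{d\log w}{d\log\Psi}=g\Psi+\frac\Psi{e^\Psi-1}\ge\frac{g\Psi}{1-e^{-\Psi}}\ge g .
\]
For $h>0$ and $\delta\in\mathbb R$, define
\[
\F(h,\delta)=\int_0^\infty\Psi\Big(h^2\big(x(x+|\delta|)\big)^{g-1}\Big)\,dx .
\]
This is finite by \eqref{Psib}. With $q=1/(2-2g)$, integration over the level sets of $\Psi$ gives
\begin{equation}\label{F0}
\F(h,0)=h^{2q}\int_0^\infty e^{-gqt}(1-e^{-t})^{-q}\,dt=h^{2q}\,\frac{\Gamma(gq)\Gamma(1-q)}{\Gamma(1/2)}=K_\beta\,h^{\beta/(\beta-2)}.
\end{equation}

\begin{theorem}\label{free}
Let $h>0$, $|\delta|<1/3$ and $\ell_N/N\to1+\delta$. Every limit point $F$ of $F_N(h,\ell_N)$ satisfies
\[
|F-\F(h,\delta)|\le C\Big(h\sqrt{\F(h,\delta)}+h^2\Big).
\]
Consequently $F/\F(h,\delta)\to1$ as $(h,\delta)\to(0,0)$. For $\delta=0$ and $h\le1$,
\[
F=K_\beta\,h^{\beta/(\beta-2)}\Big(1+O\big(h^{(\beta-4)/(2\beta-4)}\big)\Big).
\]
\end{theorem}

\begin{remark}
The theorem bounds both the upper and the lower limit; we do not prove that $F_N$ converges at fixed $h$. By convexity in $h$, the mean of $N^{-1}\sum_j\cos N\theta_j$ in the presence of the potential is equivalent to $\frac{K_\beta}{\beta-2}h^{2/(\beta-2)}$ when $N\to\infty$ and then $h\to0$.
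\end{remark}

The proof uses the following estimate for the chaos. Let
\[
\phi(x)=\frac{\Gamma(x+g)}{\Gamma(g)\Gamma(x+1)}\qquad(x\ge0).
\]
This function is decreasing. It is at most $x^{g-1}/\Gamma(g)$, and equivalent to this bound at infinity.

\begin{lemma}\label{lap}
Let $\lambda>0$, $s\in\mathbb Z$ and $w(x)=\frac{\lambda^2}4\phi(x)\phi(x+|s|)$. Then
\begin{equation}\label{two}
0\le\log\E e^{\lambda\re\M(s)}-\int_0^\infty\Psi(w(x))\,dx\le\Psi(\lambda^2/4).
\end{equation}
If $L\to\infty$, $s/L\to\delta$ and $\lambda L^{g-1}\to\beta\,\Gamma(1+g)\,h$, then $L^{-1}\log\E e^{\lambda\re\M(s)}\to\F(h,\delta)$.
\end{lemma}

\begin{proof}
For $y\ge0$ let
\[
Z(y)=\sum_{n\ge0}\ \sum_{\nu_1\ge\dots\ge\nu_n\ge0}\ \prod_{i=1}^nw\big(y+\nu_i+g(n-i)\big),
\]
where the $\nu_i$ are integers. The law of $\M(s)$ is rotation invariant, so Lemma \ref{jack} below gives
\[
\E e^{\lambda\re\M(s)}=\sum_{n\ge0}\frac{(\lambda/2)^{2n}}{n!^2}\,\E|\M(s)|^{2n}=Z(0).
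\]
The integers $\lfloor\nu_i/g\rfloor+n-i$ are distinct and determine $(n,\nu)$. Since $w$ is decreasing, $1\le Z(y)\le\prod_{j\ge0}(1+w(y+gj))$. Thus $Z$ is finite and tends to $1$ at infinity. Separating the terms with $n\ge1$ and $\nu_n=0$, we find
\[
Z(y)=\mathcal LZ(y):=Z(y+1)+w(y)Z(y+g).
\]

Let $\psi(x)=\Psi(w(\max(x,0)))$, which is nonincreasing. Put $U(y)=\exp\int_y^\infty\psi$ and $U_1(y)=U(y-1)$. By \eqref{Psi} and the monotonicity of $\psi$, we have $U\le\mathcal LU$ and $U_1\ge\mathcal LU_1$ on $[0,\infty)$. Given $\varepsilon>0$, the inequalities $U\le(1+\varepsilon)Z$ and $Z\le(1+\varepsilon)U_1$ hold near infinity. They propagate down to $0$ in steps of length $g$. Hence $U(0)\le Z(0)\le U_1(0)$, which is \eqref{two}.

In the stated limit, $w(Lx)\to h^2(x(x+|\delta|))^{g-1}$, because $\beta\,\Gamma(1+g)=2\Gamma(g)$. Also $w(Lx)=O(x^{2g-2})$ uniformly. The last assertion follows from \eqref{Psib} and dominated convergence.
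\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let $Q$ and $R$ be centred real variables, with $R$ being $v$-sub-Gaussian. For $0<\varepsilon\le1/2$, H\"older's inequality gives
\begin{equation}\label{hold}
\log\E e^{(1-\varepsilon)Q}-\frac v\varepsilon\le\log\E e^{Q+R}\le\log\E e^{Q/(1-\varepsilon)}+\frac v\varepsilon .
\end{equation}
Take $Q=\beta hN\kappa_N\re\M(\ell_N-N)$ and $Q+R=\beta h\re p_{\ell_N}$. By Theorem \ref{main} we may take $v=Ch^2N$. Lemma \ref{lap} with $L=N$ yields
\[
\F((1-\varepsilon)h,\delta)-\frac{Ch^2}\varepsilon\le F\le\F\Big(\frac h{1-\varepsilon},\delta\Big)+\frac{Ch^2}\varepsilon .
\]
By \eqref{Psib}, $\F(th,\delta)\le t^\beta\F(h,\delta)$ for $t\ge1$. So $|F-\F|\le C(\varepsilon\F+h^2/\varepsilon)$, and the choice $\varepsilon=\min(1/2,h/\sqrt\F)$ proves the first claim.

By Fatou's lemma, $\liminf\F/h^2\ge\int_0^\infty x^{2g-2}dx=\infty$ as $(h,\delta)\to(0,0)$. This proves the second claim, and the third follows from \eqref{F0}.
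\end{proof}

\section{Large deviations of the $N$-th trace}\label{S6}

By Theorem \ref{main}, the typical size of $p_N/N$ is $N^{-2/\beta}$. The next result covers every scale between this one and $1$.

\begin{theorem}\label{ldp}
Let $x_N\to0$ with $L_N=Nx_N^{\beta/2}\to\infty$. The sequence $p_N/(Nx_N)$ satisfies a large deviation principle in $\mathbb C$, with speed $L_N$ and good rate function
\[
I(y)=J_\beta\,|y|^{\beta/2},\qquad J_\beta=2\Big(\frac{\beta-2}{K_\beta}\Big)^{\beta/2-1}.
\]
In particular $\log\PP(|p_N|\ge Nx_N)\sim-J_\beta\,Nx_N^{\beta/2}$.
\end{theorem}

\begin{proof}
Write $L=L_N$, so that $Nx_N=N^{1-g}L^g$ and $L/N\to0$. For $\tau>0$, apply \eqref{hold} with
\[
Q+R=\tau L\,\frac{\re p_N}{Nx_N},\qquad Q=\tau\,(L/N)^{1-g}N\kappa_N\re\M(0).
\]
By Theorem \ref{main} we may take $v=C\tau^2L\,(L/N)^{1-2g}=o(L)$. Lemma \ref{lap}, formula \eqref{F0} and the rotation invariance of the law of $p_N$ then give, for every $\tau\in\mathbb C$,
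\[
\lim_N\frac1L\log\E\exp\Big(L\re\frac{\bar\tau p_N}{Nx_N}\Big)=K_\beta\Big(\frac{|\tau|}\beta\Big)^{\beta/(\beta-2)}.
\]
The limit is finite and differentiable on $\mathbb R^2$, so the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} applies. The Legendre transform is $\sup_{h\ge0}\big(\beta h|y|-K_\beta h^{\beta/(\beta-2)}\big)=I(y)$.
\end{proof}

\section{Some Coulomb integrals}\label{S7}

The following series is due to Fendley, Lesage and Saleur \cite{FLS1,FLS2}. We give its derivation with the necessary convergence arguments.

\begin{lemma}\label{jack}
For $n\ge1$ and $s\in\mathbb Z$,
\[
\frac{\E|\M(s)|^{2n}}{n!^2}=\sum_{\nu_1\ge\dots\ge\nu_n\ge0}\ \prod_{i=1}^n\phi\big(\nu_i+g(n-i)\big)\,\phi\big(\nu_i+g(n-i)+|s|\big).
\]
\end{lemma}

\begin{proof}
A Gaussian computation gives
\begin{equation}\label{coul}
\E|\M_r(s)|^{2n}=\int_{\T^{2n}}\frac{\prod_{i<j}|1-r^2x_i\bar x_j|^{2g}\,|1-r^2y_i\bar y_j|^{2g}}{\prod_{i,j}|1-r^2x_i\bar y_j|^{2g}}\prod_i(\bar x_iy_i)^s\,d\sigma^{\otimes2n}.
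\end{equation}
This is even in $s$, so we assume $s\ge0$.

For $1/2\le r\le1$, the quantity $|1-r^2x\bar y|$ is comparable to $d(x,y)=1-r+|x-y|$, which satisfies the triangle inequality. If $(x_k,y_l)$ is the closest pair of an $x$ and a $y$, then $d(x_i,x_k)\le2d(x_i,y_l)$ and $d(y_j,y_l)\le2d(x_k,y_j)$. Remove this pair and iterate. The integrand is thus at most $C_n\sum_\pi\prod_i|x_i-y_{\pi(i)}|^{-2g}$ in modulus, where $\pi$ runs over permutations, and this bound is integrable. So $\M_r(s)$ is bounded in every $L^p$, and \eqref{coul} holds for $\M(s)$ with $r=1$.

Let $P_\nu$, $Q_\nu$ be the Jack polynomials in $n$ variables with parameter $1/g$. By \cite[Chapter VI, \S10]{Mac},
\[
\prod_{i,j}(1-x_iy_j)^{-g}=\sum_\nu P_\nu(x)Q_\nu(y),\qquad
(x_1\cdots x_n)^sP_\nu=P_{\nu+(s,\dots,s)},
\]
\[
\frac1{n!}\int_{\T^n}P_\nu\,\overline{Q_{\nu'}}\prod_{i<j}|x_i-x_j|^{2g}\,d\sigma^{\otimes n}=\delta_{\nu\nu'}\prod_{i=1}^n\phi\big(\nu_i+g(n-i)\big).
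\]
In \eqref{coul} with $r=1$, replace the denominator by $\prod_{i,j}|1-tx_i\bar y_j|^{2g}$, where $t<1$. Its reciprocal is
\[
\sum_{\nu'}t^{|\nu'|}P_{\nu'}(x)\overline{Q_{\nu'}(y)}\ \sum_\nu t^{|\nu|}\,\overline{Q_\nu(x)}P_\nu(y).
\]
By orthogonality only the terms with $\nu'=\nu+(s,\dots,s)$ contribute. We obtain the stated series, with an additional factor $t^{2|\nu|+ns}$. Finally let $t\to1$, using monotone convergence in the series and, since $|1-tz|\ge\sqrt t\,|1-z|$ on $\T$, dominated convergence in the integral.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BL} S. Bobkov and M. Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10 (2000).
\bibitem{Boyd} D. W. Boyd. Schur's algorithm for bounded holomorphic functions. \emph{Bull. London Math. Soc.} 11 (1979).
\bibitem{CN} R. Chhaibi and J. Najnudel. On the circle, $GMC^\gamma=\varprojlim C\beta E_n$ for $\gamma=\sqrt{2/\beta}$ $(\gamma\le1)$. arXiv:1904.00578.
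\bibitem{CF} M. C. Cross and D. S. Fisher. A new theory of the spin-Peierls transition with special relevance to the experiments on TTFCuBDT. \emph{Phys. Rev. B} 19 (1979).
\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.
\bibitem{DS} P. Diaconis and M. Shahshahani. On the eigenvalues of random matrices. \emph{J. Appl. Probab.} 31A (1994).
\bibitem{FLZZ} V. Fateev, S. Lukyanov, A. Zamolodchikov and Al. Zamolodchikov. Expectation values of boundary fields in the boundary sine-Gordon model. \emph{Phys. Lett. B} 406 (1997).
\bibitem{FLS1} P. Fendley, F. Lesage and H. Saleur. Solving 1D plasmas and 2D boundary problems using Jack polynomials and functional relations. \emph{J. Stat. Phys.} 79 (1995).
\bibitem{FLS2} P. Fendley, F. Lesage and H. Saleur. A unified framework for the Kondo problem and for an impurity in a Luttinger liquid. \emph{J. Stat. Phys.} 85 (1996).
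\bibitem{F89} P. J. Forrester. Exact results for correlations in a two-component log-gas. \emph{J. Stat. Phys.} 54 (1989).
\bibitem{Fbook} P. J. Forrester. \emph{Log-Gases and Random Matrices}. Princeton University Press, 2010.
\bibitem{GR0} F. Gamboa and A. Rouault. Canonical moments and random spectral measures. \emph{J. Theoret. Probab.} 23 (2010).
\bibitem{GR} F. Gamboa and A. Rouault. Large deviations for random spectral measures and sum rules. \emph{Appl. Math. Res. Express} (2011).
\bibitem{Hal} F. D. M. Haldane. Effective harmonic-fluid approach to low-energy properties of one-dimensional quantum fluids. \emph{Phys. Rev. Lett.} 47 (1981).
\bibitem{JM} T. Jiang and S. Matsumoto. Moments of traces of circular beta-ensembles. \emph{Ann. Probab.} 43 (2015).
\bibitem{JSW} J. Junnila, E. Saksman and C. Webb. Imaginary multiplicative chaos: moments, regularity and connections to the Ising model. \emph{Ann. Appl. Probab.} 30 (2020).
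\bibitem{KN} R. Killip and I. Nenciu. Matrix models for circular ensembles. \emph{Int. Math. Res. Not.} (2004).
\bibitem{KS} R. Killip and M. Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math. J.} 146 (2009).
\bibitem{Lel} R. Lelotte. Phase transitions in one-dimensional Riesz gases with long-range interaction. arXiv:2309.08951.
\bibitem{Mac} I. G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford University Press, 1995.
\bibitem{MA} O. Marchal and J. Arbel. On the sub-Gaussianity of the Beta and Dirichlet distributions. \emph{Electron. Commun. Probab.} 22 (2017).
\bibitem{Mau} B. Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.} 1 (1991).
\bibitem{NS} O. Narayan and B. S. Shastry. The 2-d Coulomb gas on a 1-d lattice. arXiv:cond-mat/9812067.
\bibitem{QV} Y. Qu and B. Valk\'o. On the pair correlation function of the Sine$_\beta$ process. Preprint, 2025.
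\bibitem{Rains} E. M. Rains. High powers of random elements of compact Lie groups. \emph{Probab. Theory Related Fields} 107 (1997).
\bibitem{Sam} L. \v Samaj. Thermodynamic properties of the one-dimensional two-component log-gas. \emph{J. Stat. Phys.} 105 (2001).
\bibitem{Simon} B. Simon. \emph{Orthogonal Polynomials on the Unit Circle, Part 1}. American Mathematical Society, 2005.
\end{thebibliography}

\end{document}
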